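\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\m}{\mathfrak m}
\newcommand{\q}{\mathfrak q}
\newcommand{\OO}{\mathcal O}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bK}{\mathbf K}
\DeclareMathOperator{\Assh}{Assh}

\begin{document}
\title{Limits of Multiplicity Sequences of Graded Families of Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the normalized multiplicity sequences of graded families of ideals, ordinary and mixed, converge when the relevant Rees valuations satisfy a linear bound. The ring is an arbitrary Noetherian local ring, and no superlinear bound suffices. We solve two problems of Freitas and Jorge P\'erez, by proving the mixed fixed factor estimate and by proving convergence for families which are principalized on a common algebraic model. We also prove convergence for saturated powers of ideals, and a Rees criterion for filtrations which are neither Noetherian nor primary to the maximal ideal.
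\end{abstract}

\maketitle

\section{Introduction}

Achilles and Manaresi \cite{AM} attach to a proper ideal $I$ of a $d$-dimensional Noetherian local ring $(R,\m)$ a sequence of integers $c_0(I),\ldots,c_d(I)$, the multiplicity sequence. Its last term is the $j$-multiplicity, which is the Hilbert--Samuel multiplicity when $I$ is $\m$-primary. For analytic local rings its terms are the Segre numbers of Gaffney and Gassler \cite{GG}, \cite{AR}. Polini, Trung, Ulrich and Validashti \cite{PTUV} showed that it detects integral dependence. Callejas-Bedregal and Jorge P\'erez introduced a mixed version $c^{\Delta}_{i,\alpha}$ for several ideals (see \cite{FJ}).

For a graded family $\{I_n\}$ of $\m$-primary ideals, Cutkosky \cite{C3} proved that $e(I_n)/n^d$ converges in every Noetherian local ring, as do the mixed multiplicities of several such families. Freitas and Jorge P\'erez \cite{FJ} ask when the limits
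$$
\lim_{n\rightarrow\infty}\frac{c_i(I_n)}{n^i}
\qquad\mbox{and}\qquad
\lim_{n\rightarrow\infty}\frac{c^{\Delta}_{i,\alpha}(I^{(1)}_n|\cdots|I^{(s)}_n)}{n^i}
$$
exist for families of arbitrary ideals. They show that these can fail to exist in $k[[x,y]]$. They prove that the first limit exists for Noetherian filtrations. They also prove that both exist, for $i\ge1$, on a reduced pure dimensional complex analytic germ, when a single proper modification principalizes all of the ideals.

Two problems are left open in \cite{FJ}. The first is the mixed fixed factor estimate, which they need in order to obtain the mixed limits for Noetherian filtrations. The second is to find an algebraic form of the common model theorem, for excellent local domains. We solve the first in Theorem \ref{Fixed} and Corollary \ref{Noeth}, and the second in Corollary \ref{Common}. Both solutions are valid in all Noetherian local rings.

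The common model theorem is a special case of a numerical criterion. Let $\lambda(I)$ be the largest ratio $v(I)/v(\m)$ among the Rees valuations $v$ of $\m I$ which are centered at $\m$, computed on the components of the completion. Theorem \ref{Main} shows that all of the above limits exist if
$$
\lambda(I_n^{(1)}\cdots I_n^{(s)})=O(n).
$$
The only other assumption is condition (\ref{star}) below, which is automatic for filtrations and for ideals of positive height. By Example \ref{Sharp}, $O(n)$ cannot be replaced with any bound of larger order.

We give two further results. The limits exist for saturated powers, with no assumption on $\lambda$ (Theorem \ref{Sat}). This includes the symbolic powers of one dimensional ideals, but we do not settle the question for arbitrary symbolic powers. For nested filtrations satisfying the linear bound, the limits agree exactly when the filtrations have the same orders along the divisorial valuations centered at $\m$ (Theorem \ref{Rees}). Criteria of this kind were known for $\m$-primary filtrations \cite{BLQ} and for Noetherian filtrations \cite{FJ}.

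The proofs express $c^{\Delta}_{i,\alpha}$ as a difference of two intersection numbers on the closed fiber of a blow up. For one ideal this is the known relation between Segre numbers and polar multiplicities \cite{GG}, \cite{CPU}, and an analytic intersection formula for several ideals is given in \cite{FJ}. For $\m$-primary ideals such formulas go back to Rees \cite{Re} and Ramanujam \cite{Ra}. The difficulty is that these intersection numbers are not monotone under inclusion of arbitrary ideals. We therefore cut $I_n$ off at a power $\m^{Nn}$, a device which is used for lengths in \cite{C1}. This does not change the intersection numbers on divisors where $I_n$ has smaller order than $\m^{Nn}$. That fact is an algebraic form of the locality of the Monge--Amp\`ere operator \cite{BT}, \cite{BFJ}. The linear bound ensures that no other divisors contribute.

\section{Notation}

Throughout, $(R,\m)$ is a Noetherian local ring of dimension $d>0$, with residue field $k$ and completion $\hat R$. We write $\ell$ for length, $e$ for Hilbert--Samuel multiplicity and $\overline I$ for the integral closure of $I$. The set of primes $\mathfrak p$ with $\dim R/\mathfrak p=d$ is $\Assh(R)$.

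A graded family $\mathcal I=\{I_n\}_{n\ge0}$ consists of ideals with $I_0=R$, $I_aI_b\subset I_{a+b}$, and $I_n\neq R$ for $n>0$. It is a filtration if it is decreasing, and it is Noetherian if $\bigoplus I_n$ is a finitely generated $R$-algebra. We will use the condition
\begin{equation}\label{star}
\mbox{if $\mathfrak p\in\Assh(R)$ contains $I_1$, then it contains $I_n$ for all $n>0$.}
\end{equation}
It holds for filtrations, and whenever $I_1$ has positive height. It excludes families such as $I_{2n}=(x^{2n})$, $I_{2n+1}=0$ in $k[[x]]$. It also makes $c_0(I_n)$ constant (see \cite{FJ}), so we only consider $c_i$ for $i\ge1$.

Let $J_1,\ldots,J_s$ be proper ideals. Put $J=J_1\cdots J_s$ and $\bJ^u=J_1^{u_1}\cdots J_s^{u_s}$. When $r$ and all $u_j$ are large, the function
$$
h(r,u)=\ell\left(\bJ^u/(\m^{r+1}+J)\bJ^u\right)
$$
is a polynomial of total degree at most $d-1$. The diagonal mixed components are defined by writing its part of degree $d-1$ as
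\begin{equation}\label{def}
\sum_{i=1}^d\ \sum_{|\alpha|=i-1}\frac{c^{\Delta}_{i,\alpha}(J_1|\cdots|J_s)}{(d-i)!\,\alpha!}\,r^{d-i}u^{\alpha}.
\end{equation}
For $s=1$ we have $c^{\Delta}_{i,(i-1)}(J)=c_i(J)$. If $J$ is $\m$-primary, then $c_d(J)=e(J)$.

The symbol $K^{[a]}$ denotes a list of $a$ copies of an ideal $K$, and $\bJ^{[\alpha]}$ denotes the list $J_1^{[\alpha_1]},\ldots,J_s^{[\alpha_s]}$.

\begin{Definition}
Suppose that $R$ is a complete domain and $I\ne0$. Define
$$
\lambda(I)=\max_E\frac{v_E(I)}{v_E(\m)},
$$
where $E$ runs over the components of the closed fiber of the normalized blow up of $\m I$, and $v_E$ is the order of vanishing along $E$. For general $R$, define $\lambda(I)$ to be the maximum of $\lambda(I(\hat R/\q))$ over the primes $\q\in\Assh(\hat R)$ not containing $I$, and to be $0$ if there are none.
\end{Definition}

\section{Models and intersection numbers}

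The intersection theory of Chapters 1 and 2 of \cite{Fu} is valid for schemes of finite type over a regular base (Section 20.1 of \cite{Fu}). It thus applies to projective schemes over a complete local ring. We use the following facts about such schemes. Here $[X]_n$ is the $n$-dimensional cycle of a scheme $X$ of dimension at most $n$.
\begin{enumerate}
\item[a)] If $D$ is an effective Cartier divisor on $X$, then $[D]_{n-1}=D\cdot[X]_n$.
\item[b)] Intersection with a Cartier divisor satisfies the projection formula for proper morphisms.
\item[c)] If $D$ and $V$ are Cartier divisors on an integral scheme, then $V\cdot[D]=D\cdot[V]$ in the Chow group of $|D|\cap|V|$.
\item[d)] If $X$ is supported over the closed point and $\mathcal L_j$ are line bundles on $X$, then $\chi(X,\bigotimes\mathcal L_j^{u_j})$ is a polynomial of degree at most $n$. Its part of degree $n$ is the degree over $k$ of $\frac1{n!}(\sum u_jc_1(\mathcal L_j))^n\cap[X]_n$ (see \cite{Kl}).
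\end{enumerate}

For the rest of this section, $R$ is a complete domain. A \emph{model} is a normal integral scheme $Y$, projective and birational over ${\rm Spec}(R)$, on which $\m\OO_Y$ is invertible. Since $R$ is excellent, any finite set of nonzero ideals becomes invertible on some model. We always work on a model on which the ideals under discussion are invertible.

A prime divisor of $Y$ is \emph{vertical} if it lies in the closed fiber, and \emph{horizontal} otherwise. The vertical prime divisors $E$ are projective $k$-varieties of dimension $d-1$. The cycle of a divisor $D$ splits accordingly as $[D]=[D]_v+[D]_h$.

If $Z$ is an $n$-cycle on the closed fiber, let $(K_1\cdots K_n\cdot Z)$ be its intersection number with the line bundles $K_1\OO_Y,\ldots,K_n\OO_Y$. These bundles are globally generated, so the number is nonnegative when $Z$ is effective. For nonzero ideals $K_1,\ldots,K_{d-1},L$, define
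\begin{equation}\label{bracket}
\langle K_1,\ldots,K_{d-1};L\rangle=\sum_{E\ {\rm vertical}}(K_1\cdots K_{d-1}\cdot E)\,v_E(L).
\end{equation}
By b), this does not depend on the model. It is nonnegative and symmetric in the $K_l$, and in each of its $d$ arguments it takes products of ideals to sums.

\begin{Lemma}\label{Swap}
Suppose that $d\ge2$. Let $\bK$ be a list of $d-2$ nonzero ideals, and let $L$ be a nonzero ideal, with divisor $D$ on $Y$.
\begin{enumerate}
\item[1)] If $Q$ is $\m$-primary, with divisor $V$ on $Y$, then
$$
\langle \bK,Q;L\rangle-\langle \bK,L;Q\rangle=(\bK\cdot(V\cdot[D]_h)).
$$
In particular, (\ref{bracket}) is symmetric in all $d$ arguments when they are all $\m$-primary.
\item[2)] If $K\subset K'$ are nonzero ideals such that $K\OO_Y=K'\OO_Y$ outside the closed fiber, then $\langle \bK,K;L\rangle\ge\langle \bK,K';L\rangle$.
\end{enumerate}
\end{Lemma}

\begin{proof}
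Let $V$ be any effective Cartier divisor supported in the closed fiber. By c), $V\cdot[D]_v+V\cdot[D]_h=D\cdot[V]$. Since $\OO_Y(-D)=L\OO_Y$, taking degrees gives
\begin{equation}\label{comm}
(\bK\cdot\OO_Y(-V)\cdot[D]_v)=(\bK\cdot L\cdot[V])+(\bK\cdot(V\cdot[D]_h)).
\end{equation}
Taking $\OO_Y(-V)=Q\OO_Y$ gives the formula of 1). The symmetry follows because $[D]_h=0$ when $L$ is $\m$-primary.

For 2), write $K\OO_Y=K'\OO_Y(-V)$, with $V$ effective and supported in the closed fiber. The left side of (\ref{comm}) is then $\langle \bK,K;L\rangle-\langle \bK,K';L\rangle$. No horizontal divisor is contained in $V$, so $V\cdot[D]_h$ is an effective cycle. Hence the right side is nonnegative.
\end{proof}

\section{An asymptotic theorem on intersection numbers}

This section is devoted to the following theorem.

\begin{Theorem}\label{Domain}
Suppose that $R$ is a complete domain and $\mathcal I^{(1)},\ldots,\mathcal I^{(s)}$ are graded families of nonzero ideals. Put $I_n=I_n^{(1)}\cdots I_n^{(s)}$, and suppose that there is an integer $c>0$ such that
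\begin{equation}\label{linear}
\lambda(I_n)\le cn\quad\mbox{for all }n>0.
\end{equation}
Let each of the families $\{K_{1,n}\},\ldots,\{K_{d-1,n}\},\{L_n\}$ be either $\{\m^n\}$ or one of the $\mathcal I^{(j)}$. Then
$$
\lim_{n\rightarrow\infty}\frac{\langle K_{1,n},\ldots,K_{d-1,n};L_n\rangle}{n^d}
$$
exists and is finite.
\end{Theorem}

We first prove two lemmas, for a complete domain $R$. Neither requires (\ref{linear}).

\begin{Lemma}\label{Local}
Let $K_1,\ldots,K_{d-1},M$ be nonzero proper ideals with $M\subset K_l$ for all $l$. Let $t$ be a positive integer, and put $K_l'=K_l+\m^t$ and $M'=M+\m^t$. Then
\begin{multline*}
\sum_{E\ {\rm vertical}}(K_1\cdots K_{d-1}\cdot E)\max\{0,\,tv_E(\m)-v_E(M)\}\\
=\langle K_1',\ldots,K_{d-1}';\m^t\rangle-\langle K_1',\ldots,K_{d-1}';M'\rangle.
\end{multline*}
\end{Lemma}

\begin{proof}
We have $v_E(M')=\min\{v_E(M),tv_E(\m)\}$. So the right side is the sum on the left, with each $K_l$ replaced by $K_l'$. It suffices to show that $K_l\OO_Y=K_l'\OO_Y$ at every point $y$ of a divisor $E$ with $v_E(M)<tv_E(\m)$.

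The ideals $K_l\OO_{Y,y}$ and $\m^t\OO_{Y,y}$ are principal, and so is their sum. Since $\OO_{Y,y}$ is local, one of them contains the other. The inclusion $K_l\OO_{Y,y}\subset\m^t\OO_{Y,y}$ is impossible, because $v_E(K_l)\le v_E(M)<tv_E(\m)$. Thus $K_l'\OO_{Y,y}=K_l\OO_{Y,y}$.
\end{proof}

The truncated ideals in the next lemma need not form graded families.

\begin{Lemma}\label{Trunc}
Let $\{K_{1,n}\},\ldots,\{K_{d,n}\}$ be graded families of nonzero ideals. Let $N$ be a positive integer, and put $K'_{l,n}=K_{l,n}+\m^{Nn}$ and
$$
a_n=\langle K'_{1,n},\ldots,K'_{d-1,n};K'_{d,n}\rangle.
$$
Then $a_n/n^d$ converges to $\inf_b a_b/b^d$.
\end{Lemma}

\begin{proof}
Fix $b>0$ and a nonzero element $z\in\m^{Nb}\prod_lK_{l,1}^b$. For $n\ge b$, write $n=qb+r$ with $0\le r<b$. Since $K_{l,b}^qK_{l,1}^r\subset K_{l,n}$, every vertical prime divisor $E$ satisfies
\begin{equation}\label{val}
v_E(K'_{l,n})\le q\,v_E(K'_{l,b})+v_E(z).
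\end{equation}

We replace the arguments $K'_{l,n}$ of $a_n$ by $(K'_{l,b})^q$, one at a time. All of these ideals are $\m$-primary, so by Lemma \ref{Swap} 1) we can first move the argument to be replaced into the last position. By (\ref{bracket}) and (\ref{val}), the replacement lowers the value by at most
$$
\langle Q_1,\ldots,Q_{d-1};(z)\rangle,
$$
where $Q_1,\ldots,Q_{d-1}$ are the other arguments at that stage. Each $Q_l$ contains $\m^{Nn}$. By Lemma \ref{Swap} 2), this error is at most $(Nn)^{d-1}\langle\m^{[d-1]};(z)\rangle$. After $d$ replacements we have
$$
a_n\le q^da_b+d(Nn)^{d-1}\langle\m^{[d-1]};(z)\rangle.
$$
Hence $\limsup a_n/n^d\le a_b/b^d$ for every $b$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Domain}]
Put $P_n=\m^nI_n$ and $N=2(c+1)$. The ideal $P_n$ is contained in $L_n$ and in every $K_{l,n}$. Let $\{M_n\}$ be either of the graded families $\{P_n\}$ and $\{P_nL_n\}$, and set
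$$
\Phi_n(M)=\sum_{E\ {\rm vertical}}(K_{1,n}\cdots K_{d-1,n}\cdot E)\max\{0,\,Nnv_E(\m)-v_E(M_n)\}.
$$
Lemma \ref{Local}, with $t=Nn$, writes $\Phi_n(M)$ as a difference of two terms. Lemma \ref{Trunc} applies to both, the last family being $\{\m^{Nn}\}$ in one and $\{M_n\}$ in the other. Thus $\Phi_n(M)/n^d$ converges.

The ideals $K_{l,n}$ are invertible on the normalized blow up $Y_n$ of $\m I_n$, and any model on which $\Phi_n(M)$ is computed dominates $Y_n$. Suppose that $(K_{1,n}\cdots K_{d-1,n}\cdot E)\ne0$. By the projection formula, the image of $E$ in $Y_n$ is a divisor, which has the same valuation as $E$. Hence (\ref{linear}) gives
$$
v_E(P_n)\le v_E(P_nL_n)\le 2v_E(P_n)\le Nnv_E(\m).
$$
For every such $E$, both maxima are therefore attained by their second entries. It follows that
$$
\Phi_n(P)-\Phi_n(PL)=\langle K_{1,n},\ldots,K_{d-1,n};L_n\rangle,
$$
and the theorem is proved.
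\end{proof}

\section{A theorem on multiplicity sequences in arbitrary local rings}

We return to an arbitrary Noetherian local ring $R$. For $\q\in\Assh(\hat R)$, let $\langle\ \cdot\ \rangle_{\q}$ denote the number (\ref{bracket}) for the extensions of the ideals to the complete domain $\hat R/\q$. The prime $\q\cap R$ belongs to $\Assh(R)$, because $\hat R/\q$ is a quotient of the completion of $R/(\q\cap R)$.

\begin{Lemma}\label{Formula}
Let $J_1,\ldots,J_s$ be proper ideals with product $J$. For $1\le i\le d$ and $|\alpha|=i-1$,
$$
c^{\Delta}_{i,\alpha}(J_1|\cdots|J_s)=\sum_{\q}\ell(\hat R_{\q})
\left(\langle\m^{[d-i]},\bJ^{[\alpha]};J\rangle_{\q}-\langle\m^{[d-i-1]},\bJ^{[\alpha]},J;\m\rangle_{\q}\right).
$$
The sum is over the primes $\q\in\Assh(\hat R)$ not containing $J$, and the second term is omitted when $i=d$.
\end{Lemma}

\begin{proof}
Completion does not change $h(r,u)$, so we assume that $R$ is complete. Let $X$ and $Z$ be the blow ups of $J$ and of $\m J$. They are the multiprojective spectra of $\bigoplus_u\bJ^u$ and $\bigoplus_{r,u}\m^r\bJ^u$. Let $D_X$ and $D_Z$ be the Cartier divisors defined by $J$, and let $H$ be the Cartier divisor on $Z$ defined by $\m$.

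The $d$-dimensional components of $X$, and those of $Z$, correspond to the primes $\q$ of the statement, and have multiplicities $\ell(R_{\q})$. For each $\q$ choose a model $Y_{\q}$ of $R/\q$ on which $J$ is invertible, with divisor $D_{\q}$. It maps birationally onto the corresponding components of $X$ and $Z$. By a) and b),
\begin{equation}\label{push}
\mbox{$[D_X]_{d-1}$ and $[D_Z]_{d-1}$ are the push forwards of $\sum_{\q}\ell(R_{\q})[D_{\q}]$.}
\end{equation}
The same then holds separately for the vertical parts and for the horizontal parts.

First let $i=d$. Fix a large $r$. For large $u$, $h(r,u)$ is the Hilbert polynomial of the subscheme $T_r$ of $X$ defined by $J+\m^{r+1}$. The $(d-1)$-dimensional components of $T_r$ are the vertical $(d-1)$-dimensional components of $D_X$. The local rings of $D_X$ at their generic points are Artinian, so they are annihilated by $\m^{r+1}$ for large $r$. Thus $[T_r]_{d-1}$ is the vertical part of $[D_X]_{d-1}$. We compare the terms of degree $d-1$ in $u$, using (\ref{def}), d) and (\ref{push}), and obtain
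$$
c^{\Delta}_{d,\alpha}(J_1|\cdots|J_s)=\sum_{\q}\ell(R_{\q})\,(\bJ^{[\alpha]}\cdot[D_{\q}]_v)
=\sum_{\q}\ell(R_{\q})\langle\bJ^{[\alpha]};J\rangle_{\q}.
$$

Now let $i<d$. Put $G_u=\bJ^u/J\bJ^u$, so that
$$
h(r,u)-h(r-1,u)=\ell(\m^rG_u/\m^{r+1}G_u).
$$
The quotient $\bigoplus_{r,u}\m^rG_u$ of $\bigoplus_{r,u}\m^r\bJ^u$ defines a closed subscheme $D'$ of $Z$, which is the blow up of $D_X$ along $\m$. Hence $H\cap D'$ is an effective Cartier divisor on $D'$, and no component of $D'$ lies in the closed fiber. Since $D'=D_Z$ outside the closed fiber, $[D']_{d-1}$ is the horizontal part of $[D_Z]_{d-1}$.

For large $r$ and $u$, the difference $h(r,u)-h(r-1,u)$ is the Hilbert polynomial of $H\cap D'$. Its part of degree $d-2$ is the derivative of (\ref{def}) with respect to $r$. By a), $[H\cap D']_{d-2}=H\cdot[D']_{d-1}$. Let $H_{\q}$ be the divisor of $\m$ on $Y_{\q}$. Then b), d) and (\ref{push}) give
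$$
c^{\Delta}_{i,\alpha}(J_1|\cdots|J_s)=\sum_{\q}\ell(R_{\q})\left(\m^{[d-i-1]}\cdot\bJ^{[\alpha]}\cdot(H_{\q}\cdot[D_{\q}]_h)\right).
$$
The formula now follows from Lemma \ref{Swap} 1), with $Q=\m$ and $L=J$.
\end{proof}

\begin{Theorem}\label{Main}
Suppose that $R$ is a Noetherian local ring of dimension $d>0$, and that $\mathcal I^{(1)},\ldots,\mathcal I^{(s)}$ are graded families satisfying (\ref{star}), such that
$$
\lambda(I_n^{(1)}\cdots I_n^{(s)})=O(n).
$$
Then
\begin{equation}\label{limits}
\lim_{n\rightarrow\infty}\frac{c^{\Delta}_{i,\alpha}(I_n^{(1)}|\cdots|I_n^{(s)})}{n^i}
\end{equation}
exists and is finite for all $1\le i\le d$ and $|\alpha|=i-1$. In particular, for one family the limits $c_i(\mathcal I)=\lim c_i(I_n)/n^i$ exist and are finite.
\end{Theorem}

\begin{proof}
Apply Lemma \ref{Formula} with $J_j=I_n^{(j)}$. By (\ref{star}) and the inclusions $(I_1^{(j)})^n\subset I_n^{(j)}$, the set of primes $\q$ in the sum does not depend on $n>0$.

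In each term of the formula, exactly $d-i$ of the arguments are the fixed ideal $\m$. Replacing these by $\m^n$ multiplies the term by $n^{d-i}$. We also expand the argument $J=\prod_jI_n^{(j)}$ by additivity. This writes
$$
n^{d-i}\,c^{\Delta}_{i,\alpha}(I_n^{(1)}|\cdots|I_n^{(s)})
$$
as a linear combination, with coefficients independent of $n$, of the numbers considered in Theorem \ref{Domain} for the rings $\hat R/\q$. Condition (\ref{linear}) holds in each of these rings by the definition of $\lambda$. Dividing by $n^d$ gives the result.
\end{proof}

Families with divergent $c_2(I_n)/n^2$ were first constructed in \cite{FJ}. The following example shows that divergence can occur as soon as the linear bound is weakened.

\begin{Example}\label{Sharp}
Let $\omega$ be a function with $\omega(n)/n\rightarrow\infty$. There is a graded family of nonzero monomial ideals in $k[[x,y]]$ such that $\lambda(I_n)\le\omega(n)$ for large $n$, and $c_2(I_n)/n^2$ has both $1$ and $2$ as limit points.
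\end{Example}

\begin{proof}
For $p\ge1$ let $\theta_p=1$ if $p$ is even and $\theta_p=2$ if $p$ is odd. Define convex sets
$$
\Gamma_p=\{(a,b)\in\mathbb R_{\ge0}^2\mid a\ge1+2^{-p},\ \ \theta_p2^pa+b\ge\theta_p(2^p+2)\}.
$$
Every point of $\mathbb R_{\ge0}^2$ with $a\ge1+2^{-p}$ lies in $\Gamma_{p+1}$, so $\Gamma_p\subset\Gamma_{p+1}$. Choose a nondecreasing function $p(n)$ which takes every positive integer value, with $2^{p(n)}=o(n)$ and $2^{p(n)+2}n\le\omega(n)$ for large $n$. Let $I_n$ be generated by the monomials with exponents in $n\Gamma_{p(n)}$. Since the $\Gamma_p$ are convex and increasing, $\{I_n\}$ is a graded family.

Let $n$ be large and $p=p(n)$. The Newton polygon of $I_n$ has a compact edge with primitive normal $(\theta_p2^p,1)$ and lattice length $n2^{-p}+O(1)$. It has at most one other compact edge, of lattice length $1$ and with primitive normal $(\sigma,1)$, where $1\le\sigma<\theta_p2^p$. The vertical divisors on the normalized blow up of $\m I_n$ correspond to the monomial valuations with these weights and with weight $(1,1)$. Since $x^{2n}\in I_n$, we get $\lambda(I_n)\le2^{p+2}n$.

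The degree of $I_n$ on the divisor of an edge is the lattice length of that edge. So Lemma \ref{Formula} gives
$$
c_2(I_n)=\langle I_n;I_n\rangle=\theta_p(1+2^{1-p})n^2+O(2^pn).
$$
Thus $c_2(I_n)/n^2-\theta_{p(n)}\rightarrow0$.
\end{proof}

\section{Some applications to asymptotic multiplicity sequences}

We begin with the common model problem of \cite{FJ}. Neither excellence nor reducedness is needed.

\begin{Corollary}\label{Common}
Suppose that $R$ is a Noetherian local ring of dimension $d>0$. Let $W\rightarrow{\rm Spec}(R)$ be a proper morphism which is an isomorphism over an open set containing $\Assh(R)$. Suppose that $\mathcal I^{(1)},\ldots,\mathcal I^{(s)}$ are graded families such that $I_n^{(j)}\OO_W$ is invertible for all $j$ and $n$. Then all of the limits (\ref{limits}) exist and are finite.
\end{Corollary}

\begin{proof}
By invertibility, no prime of $\Assh(R)$ contains any $I_n^{(j)}$. Thus (\ref{star}) holds. Put $I_n=\prod_jI_n^{(j)}$, and let $S=\hat R/\q$ with $\q\in\Assh(\hat R)$.

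The base change of $W$ to $S$ is an isomorphism over a nonempty open subset of ${\rm Spec}(S)$. The closure of this open set is proper and birational over $S$. Applying Chow's lemma, blowing up $\m$ and normalizing, we obtain a model $Y$ of $S$ with a morphism to $W$. Each $I_n\OO_Y$ is nonzero and locally principal, so $Y$ dominates the normalized blow up of $\m I_nS$ for every $n$. Since $I_1^n\subset I_n$,
$$
\lambda(I_nS)\le n\max_E\frac{v_E(I_1)}{v_E(\m)},
$$
where $E$ runs over the finitely many vertical prime divisors of $Y$. Now apply Theorem \ref{Main}.
\end{proof}

The next theorem gives the mixed fixed factor estimate, with an exact polynomial formula. Its hypothesis holds if each $K_j$ has positive height or has the same radical as $J_j$.

\begin{Theorem}\label{Fixed}
Suppose that $J_1,\ldots,J_s,K_1,\ldots,K_s$ are proper ideals of $R$, and that every prime of $\Assh(R)$ containing $K_1\cdots K_s$ also contains $J_1\cdots J_s$. Then, for $1\le i\le d$ and $|\alpha|=i-1$,
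$$
c^{\Delta}_{i,\alpha}(J_1^nK_1|\cdots|J_s^nK_s)=n^i\,c^{\Delta}_{i,\alpha}(J_1|\cdots|J_s)+g(n)
$$
for all $n\ge1$, where $g$ is a polynomial of degree less than $i$.
\end{Theorem}

\begin{proof}
By the hypothesis, Lemma \ref{Formula} involves the same primes $\q$ for the ideals $J_j^nK_j$ as for the ideals $J_j$. In each term for the $J_j^nK_j$, exactly $i$ arguments are either one of these ideals or their product, and the others are $\m$. By additivity the term is a polynomial in $n$ of degree at most $i$. Its coefficient of $n^i$ is the corresponding term for the $J_j$.
\end{proof}

\begin{Corollary}\label{Noeth}
Suppose that $\mathcal I^{(1)},\ldots,\mathcal I^{(s)}$ are Noetherian filtrations of $R$. There is an integer $b>0$ such that, for all $1\le i\le d$ and $|\alpha|=i-1$,
$$
\frac{c^{\Delta}_{i,\alpha}(I_n^{(1)}|\cdots|I_n^{(s)})}{n^i}
=\frac{c^{\Delta}_{i,\alpha}(I_b^{(1)}|\cdots|I_b^{(s)})}{b^i}+O(1/n).
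$$
In particular, the limits (\ref{limits}) exist and are rational.
\end{Corollary}

\begin{proof}
By finite generation, there is $b$ with $I^{(j)}_{n+b}=I^{(j)}_bI^{(j)}_n$ for all $j$ and all $n\ge b$. Write $n=qb+r$ with $b\le r<2b$, so that $I_n^{(j)}=(I_b^{(j)})^qI_r^{(j)}$. The ideals $I_b^{(j)}$ and $I_r^{(j)}$ have the same radical. Apply Theorem \ref{Fixed} for each of the finitely many values of $r$.
\end{proof}

The following theorem requires no bound on $\lambda$. When all $J_j$ are $\m$-primary, it is a consequence of the existence of mixed multiplicities proved in \cite{C3}.

\begin{Theorem}\label{Sat}
Suppose that $\mathcal I^{(1)},\ldots,\mathcal I^{(s)}$ are graded families in $R$, and that there are ideals $J_j$ such that
$$
J_j^n\subset I_n^{(j)}\subset\overline{J_j^n}:\m^{\infty}
$$
for all $j$ and all $n>0$. Then all of the limits (\ref{limits}) exist and are finite.
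\end{Theorem}

\begin{proof}
A prime other than $\m$ contains $I_n^{(j)}$ if and only if it contains $J_j$. Thus (\ref{star}) holds. The hypothesis passes to the rings $\hat R/\q$, and the family $\{\m^n\}$ satisfies it too. As in the proof of Theorem \ref{Main}, it suffices to prove that
$$
a_n/n^d,\qquad a_n=\langle K_{1,n},\ldots,K_{d-1,n};K_{d,n}\rangle,
$$
converges when $R$ is a complete domain and each graded family $\{K_{l,n}\}$ satisfies the hypothesis for a nonzero ideal $F_l$.

Fix $b$ and write $n=qb+r$ with $0\le r<b$. Then $K_{l,b}^qF_l^r\subset K_{l,n}$. Since models are normal, both of these ideals generate $F_l^n\OO_Y$ outside the closed fiber. Replacing $K_{l,n}$ by $K_{l,b}^qF_l^r$ therefore cannot decrease the value. This follows from Lemma \ref{Swap} 2) for $l<d$, and from (\ref{bracket}) for $l=d$. By additivity,
$$
a_n\le q^da_b+O(q^{d-1}).
$$
Hence $\limsup a_n/n^d\le a_b/b^d$ for all $b$, so the limit exists.
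\end{proof}

\begin{Corollary}
Suppose that $I$ is an ideal of $R$ with $\dim R/I>0$. Then
$$
\lim_{n\rightarrow\infty}\frac{c_i(I^n:\m^{\infty})}{n^i}
$$
exists and is finite for $1\le i\le d$.
\end{Corollary}

\section{An application to valuations of filtrations}

For a filtration $\mathcal I$ of nonzero ideals in a domain and a divisorial valuation $v$ centered at $\m$, put $v(\mathcal I)=\lim v(I_n)/n=\inf v(I_n)/n$.

We use a theorem of Blum, Liu and Qi. They state it in terms of saturations and of volumes defined by lengths. These volumes agree with the limits below by the volume equals multiplicity formula of \cite{C2}.

\begin{Theorem}[Theorem 1.4 and Section 3 of \cite{BLQ}]\label{BLQ}
Suppose that $R$ is a complete local domain and $\mathcal A$, $\mathcal B$ are filtrations of $\m$-primary ideals with $A_n\subset B_n$ for all $n$. Then $\lim e(A_n)/n^d=\lim e(B_n)/n^d$ if and only if $v(\mathcal A)=v(\mathcal B)$ for all divisorial valuations $v$ centered at $\m$.
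\end{Theorem}

\begin{Lemma}\label{Poly}
Suppose that $R$ is a complete domain and $I$ is a nonzero proper ideal. For every integer $t\ge\lambda(I)$,
$$
e(I+\m^t)=\sum_{i=1}^dc_i(I)\,t^{d-i}.
$$
\end{Lemma}

\begin{proof}
Put $I'=I+\m^t$. For $0\le i<d$ let
$$
p_i=\langle\m^{[d-1-i]},I^{[i]};\m\rangle,\qquad
e_i=\langle\m^{[d-1-i]},I'^{[i]};\m\rangle.
$$
Let $p_d=0$ and $e_d=\langle I'^{[d-1]};I'\rangle$. By Lemma \ref{Formula}, $e_d=e(I')$ and
$$
\langle\m^{[d-i]},I^{[i-1]};I\rangle=c_i(I)+p_i\qquad(1\le i\le d).
$$

Apply Lemma \ref{Local} to the list $\m^{[d-i]},I^{[i-1]}$, with $M=I$. Since $t\ge\lambda(I)$, its left side is $tp_{i-1}-c_i(I)-p_i$. By Lemma \ref{Swap} 1), its right side is $te_{i-1}-e_i$. Hence
$$
e_i-p_i=t(e_{i-1}-p_{i-1})+c_i(I).
$$
Since $e_0=p_0$, the formula follows by induction on $i$.
\end{proof}

\begin{Theorem}\label{Rees}
Suppose that $R$ is a complete local domain of dimension $d>0$. Let $\mathcal I$ and $\mathcal J$ be filtrations of nonzero ideals with $I_n\subset J_n$ for all $n$, $\lambda(I_n)=O(n)$ and $\lambda(J_n)=O(n)$. The following are equivalent.
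\begin{enumerate}
\item[1)] $c_i(\mathcal I)=c_i(\mathcal J)$ for $1\le i\le d$.
\item[2)] $c_i(\mathcal I)\le c_i(\mathcal J)$ for $1\le i\le d$.
\item[3)] $v(\mathcal I)=v(\mathcal J)$ for all divisorial valuations $v$ centered at $\m$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $N$ be any integer such that $\lambda(I_n)\le Nn$ and $\lambda(J_n)\le Nn$ for all $n>0$. The ideals
$$
A_n=\sum_{a=0}^nI_a\m^{N(n-a)}
$$
form a filtration $\mathcal A$ of $\m$-primary ideals, with $v(\mathcal A)=\min\{v(\mathcal I),Nv(\m)\}$. We claim that
\begin{equation}\label{hull}
\lim_{n\rightarrow\infty}\frac{e(A_n)}{n^d}
=\lim_{n\rightarrow\infty}\frac{e(I_n+\m^{Nn})}{n^d}
=\sum_{i=1}^dc_i(\mathcal I)N^{d-i}.
\end{equation}

The second equality follows from Lemma \ref{Poly} and Theorem \ref{Main}. For the first, the inclusion $I_n+\m^{Nn}\subset A_n$ gives $e(A_n)\le e(I_n+\m^{Nn})$. Conversely, fix $b$ and let $n$ be a multiple of $b!$. Then $v(I_a)/a\ge v(I_n)/n$ for $1\le a\le b$, and so
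$$
\frac{v(I_n+\m^{Nn})}{n}\le\frac{v(A_b)}{b}
$$
for every divisorial valuation $v$ centered at $\m$. Thus $A_b^{n/b}$ lies in the integral closure of $I_n+\m^{Nn}$, which gives $e(I_n+\m^{Nn})/n^d\le e(A_b)/b^d$. This proves (\ref{hull}).

Define $\mathcal B$ from $\mathcal J$ in the same way, so that $A_n\subset B_n$. Clearly 1) implies 2). Assume 2). By (\ref{hull}), $\lim e(A_n)/n^d\le\lim e(B_n)/n^d$, and the inclusions give the opposite inequality. By Theorem \ref{BLQ},
$$
\min\{v(\mathcal I),Nv(\m)\}=\min\{v(\mathcal J),Nv(\m)\}
$$
for all $v$ and all large $N$, which is 3).

Finally assume 3). By Theorem \ref{BLQ} and (\ref{hull}), the polynomials $\sum c_i(\mathcal I)N^{d-i}$ and $\sum c_i(\mathcal J)N^{d-i}$ agree for all large integers $N$. This gives 1).
\end{proof}

\end{document}
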